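\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathsf{G}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\title[Components of the moduli space of closed $\G$-structures]
{Arbitrarily many components in the moduli space of closed $\G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N$ we find a closed simply connected $7$-manifold whose moduli space of
closed $\G$-structures has at least $N$ connected components. The manifolds have
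$b_2=0$ and $b_3=4$, and can be taken in a single homotopy type. Each of the
components found contains structures of bounded geometry and arbitrarily small
torsion. The manifolds are glued from two flat bundles of gravitational instantons
along a $6$-torus. Their first Pontryagin class can be divisible by any large prime
$\ell$, and the components are separated by the Crowley--Nordstr\"om $\xi$-invariant
modulo $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

We show that there is no bound on the number of deformation classes of closed
$\G$-structures on a closed simply connected $7$-manifold. A $\G$-structure is
\emph{closed} if its $3$-form $\varphi$ satisfies $d\varphi=0$, and
\emph{torsion free} if $\nabla\varphi=0$. The \emph{moduli space} of closed
$\G$-structures on $M$ is the quotient of the space of such forms by
$\mathrm{Diff}(M)$. We call two $\G$-structures \emph{equivalent} if they are
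homotopic after pulling one of them back by a diffeomorphism. Inequivalent closed
$\G$-structures lie in different components of the moduli space.

Crowley and Nordstr\"om \cite{CN} introduced two invariants of equivalence, $\nu$ and
$\xi$. The first disconnected moduli spaces of holonomy $\G$ metrics were found by
Crowley, Goette and Nordstr\"om \cite{CGN}. Wallis \cite{W} computed $\xi$ for the
twisted connected sums of \cite{K,CHNP}, and found diffeomorphic pairs that it
separates. However, $\nu$ lies in $\Z/48$, and $\xi$ is defined only modulo a small
multiple of the divisibility of $p_1(M)$. On a twisted connected sum this
divisibility divides $48$, because $M$ contains a K3 surface with trivial normal
bundle. To find many equivalence classes we therefore use a different construction.

\begin{theorem}\label{thm_main}
There is a constant $c_0>0$ with the following property. For every prime $\ell\ge7$
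there is a closed simply connected $7$-manifold $M_\ell$, with $b_2=0$ and $b_3=4$,
that carries at least $c_0\ell$ pairwise inequivalent closed $\G$-structures. In
particular, its moduli space of closed $\G$-structures has at least $c_0\ell$
connected components.
\end{theorem}

The examples have bounded topology, and they come close to being torsion free.

\begin{theorem}\label{thm_extra}
The manifolds $M_\ell$ represent finitely many homotopy types and infinitely many
homeomorphism types. Each of the components in Theorem \ref{thm_main} contains a path
$\varphi_L$, $L\gg0$, along which the curvature is bounded, the injectivity radius is
bounded below, and
\[
\int|\nabla\varphi_L|^2=O(L^{-1}),\qquad
\sup|\nabla^k\varphi_L|=O(L^{-1})\quad\text{for each }k\ge1 .
\]
\end{theorem}

We do not show that these components contain torsion free structures. Whether moduli
spaces of holonomy $\G$ metrics can have arbitrarily many components is not settled
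here. A positive answer would give infinitely many deformation families of compact
manifolds with holonomy $\G$.

\subsection{The invariant}
Suppose that $p_1(M)$ vanishes modulo an odd prime $\ell$. In Section \ref{sec_inv}
we attach to each $\G$-structure on $M$ an element $\xi_\ell(\varphi)\in\F_\ell$. This
is the $\xi$-invariant of \cite{CN} taken modulo $\ell$, rewritten so that any
oriented coboundary may be used. We prove directly the properties that we need.

\subsection{The construction}
Let $V$ be an asymptotically cylindrical hyper-K\"ahler $4$-manifold with a suitable
action of $\Z/5$. A flat $V$-bundle over $T^3$ has torsion free $\G$-structures and a
cylindrical end with cross section $T^6$. In Section \ref{sec_constr} we glue two such
bundles. A torsion free gluing would require both a $3$-form and a K\"ahler form on
$T^6$ to match. For a closed $\G$-structure only the $3$-form has to match, and this
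leaves infinitely many solutions.

The idea of twisting the pieces by a cyclic group comes from the extra-twisted
connected sums of \cite{CGN}. The convexity that permits the gluing is explained by
Donaldson \cite{D}. The closest earlier construction known to us is that of
Mart\'in-Merch\'an \cite{MM}, who resolves quotients of mapping tori by involutions
that reverse the base circle. Our construction also involves two linear involutions of
$\R^6$, but they do not preserve the lattice of $T^6$.

\subsection{Examples}
For positive integers $a,b$ with $\gcd(a,5b)=1$ we obtain a manifold $M_{a,b}$ with a
closed $\G$-structure $\varphi_{a,b}$. Throughout, \emph{bounded} means bounded
independently of $a$ and $b$, except in the geometric estimates of Theorem
\ref{thm_extra}. Divisibility of an integral class is taken modulo torsion.

\begin{proposition}\label{prop_top}
The manifold $M_{a,b}$ is simply connected, has $b_2=0$ and $b_3=4$, and the torsion
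in its homology has bounded order. The divisibility of $p_1(M_{a,b})$ is
$24(a+5b)/\gamma$, where $\gamma$ lies in a fixed finite set of positive rationals. If
$\ell=a+5b$ is prime, then $p_1(M_{a,b})$ vanishes modulo $\ell$.
\end{proposition}

\begin{proposition}\label{prop_xi}
If $\ell=a+5b$ is prime, then
\[
\xi_\ell(\varphi_{a,b})=k_\ell\pm\frac{108}{a^2}-\frac{45}{2}\,\sigma_{a,b}\ \in\F_\ell,
\]
where $k_\ell$ depends only on $\ell$, and $\sigma_{a,b}$ is a bounded integer.
\end{proposition}

Proposition \ref{prop_xi} is proved with a coboundary in three pieces, patterned on
the one in \cite{W}. For fixed $\ell$ there are about $\ell/5$ pairs $(a,b)$. They
give a number of values of $\xi_\ell$ proportional to $\ell$, but only a bounded
number of manifolds.

\section{Background}

\subsection{Definite forms}\label{sec_forms}
A $3$-form $\rho$ on $\R^6$ is \emph{definite} if it equals
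$\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$ in some complex linear coordinates. It then
determines the complex structure $J$ up to sign. A $2$-form $\omega$ \emph{tames} $J$
if $\omega(v,Jv)>0$ for $v\neq0$; this is a convex condition. We use three facts.

\smallskip
(F1) The form $\rho+dt\wedge\omega$ on $\R^6\times\R$ is a $\G$-form if and only if
$\rho$ is definite and $\omega$ tames $J$ or $-J$ \cite[Section 2.1]{D}.

\smallskip
(F2) Write vectors in $\R^6$ as $z=(u,y)$ with $u,y\in\R^3$, and write
$[\cdot,\cdot,\cdot]$ for the determinant. For scalars $\mu,\kappa$ and a $3\times3$
matrix $Y$, put
\begin{equation}\label{eq_theta}
\begin{aligned}
\theta_{\mu,\kappa,Y}(z_1,z_2,z_3)={}&\mu[u_1,u_2,u_3]+\kappa[y_1,y_2,y_3]\\
&+[Yy_1,u_2,u_3]+[u_1,Yy_2,u_3]+[u_1,u_2,Yy_3].
\end{aligned}
\end{equation}
If $\kappa\det Y\ne0$, then $\theta_{0,\kappa,Y}$ is definite exactly when
$\kappa\det Y<0$. Indeed, substitute $u=\lambda Yu'$ with
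$\lambda^2\det Y=\mp\kappa$. The form becomes $\kappa\,\mathrm{Re}\det(y+iu')$ in the
first case and $\frac\kappa2(\det(y+u')+\det(y-u'))$ in the second.

\smallskip
(F3) Let $\omega_1,\omega_2,\omega_3$ be any basis of the self-dual forms on $\R^4$.
For one sign of $\kappa$, the form $\kappa\,dy_{123}+\sum dy_i\wedge\omega_i$ on
$\R^4\times\R^3$ is linearly equivalent to the standard $\G$-form. By (F1) and (F2),
this is the sign for which its restriction to $H\times\R^3$ is definite, where
$H\subset\R^4$ is a hyperplane. The induced orientation is the product of that of
$\R^4$ with $\kappa\,dy_{123}$.

\subsection{A gravitational instanton}

\begin{proposition}\label{prop_V}
There is a simply connected hyper-K\"ahler $4$-manifold $V$, with an action of
$G=\Z/5$ preserving the hyper-K\"ahler triple, such that the following hold.
\begin{enumerate}
\item Outside a compact set $V$ is $\R_+\times T^3$. There $G$ acts faithfully by
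translations of $T^3$, and the triple converges exponentially, with all derivatives,
to a constant triple.
\item Over a field of characteristic other than $5$, the restriction
$H^*(V)^G\to H^*(T^3)$ is injective with image $H^0\oplus H^2$.
\item Relative to the constant framing of the end, $p_1(V)=-24$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the rational elliptic surface with singular fibres $I_5,I_5,I_1,I_1$.
Its group of sections is $G=\Z/5$ \cite{MP}, which acts by fibrewise translation. Let
$F$ be a smooth fibre and $V=\Sigma\setminus F$. As $\Sigma$ is simply connected and
has a section, $V$ is simply connected. The meromorphic $2$-form with a simple pole on
$F$ is unique up to scale. Its residue is translation invariant, so the form is
$G$-invariant.

By \cite[Theorem D]{HHN}, each K\"ahler class of $\Sigma$ restricts to the class of an
exponentially asymptotically cylindrical Calabi--Yau metric on $V$, with flat cross
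section $S^1\times F$. By \cite[Theorem E]{HHN}, two such metrics coincide if they have
the same class and volume form and their difference decays exponentially. An invariant
class therefore gives an invariant metric. A smooth trivialisation of the fibration
near $F$ by group isomorphisms gives the coordinates in (1).

The zero section and the fibre components span $H^2(\Sigma;\Q)$. A generator of $G$ has
height $0=2-\frac45-\frac65$, so by the height formula \cite{Sh} it meets a
non-identity component of each $I_5$ fibre. Thus $G$ permutes the components of each
$I_5$ cyclically, and $H^2(\Sigma)^G$ has rank $2$. The exact sequence
\[
0\to H^0(F)\to H^2(\Sigma)\to H^2(V)\to H^1(F)\to0
\]
shows that $H^2(V)^G$ has rank $3$. As $V$ is simply connected with one end,
$H^1(V)=H^3(V)=0$, and $H^2(V)$ is torsion free and surjects onto $H^2(T^3)$. After
inverting $5$ the invariant part still surjects, and so maps isomorphically. This
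gives (2).

Finally, the constant framing contains the outward normal, so the relative $c_2$ is
$\chi(V)=12$. Then $p_1=-2c_2=-24$.
\end{proof}

\subsection{Counting diffeomorphism types}
The next lemma is a form of classification up to finite ambiguity \cite{S,KT}. What
matters for us is that the bound does not depend on $d$.

\begin{lemma}\label{lem_finite}
Fix a finite abelian group $H_2$ and a finitely generated abelian group $H_3$ of rank
$r$. The closed simply connected $7$-manifolds with these homology groups have
finitely many homotopy types. There is a constant $C$ such that, for every $d\ge1$,
those for which $p_1$ has divisibility $d$ have at most $C$ diffeomorphism types.
\end{lemma}

\begin{proof}
We use Sullivan's theorem \cite[Theorem 10.3]{S} that the self-equivalences of a
simply connected finite complex map onto an arithmetic subgroup of the algebraic group
of rational self-equivalences. We also use that a surjective homomorphism of algebraic
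groups over $\Q$ carries arithmetic subgroups to arithmetic subgroups \cite{B2}.

Write $M\simeq K\cup e^7$. The reduced homology of $K$ consists of $H_2$, $H_3$ and
$H_4\cong\Z^r\oplus H_2$. In a homology decomposition \cite[Section 4.H]{H}, $K$ is
built from the Moore space $K_2=M(H_2,2)$ by coning off homologically trivial maps
$M(H_3,2)\to K_2$ and then $M(H_4,3)\to K_3$. The Hurewicz maps of $\pi_2(K_2)$ and
$\pi_3(K_3)$ have finite kernels, so there are finitely many such maps. Hence there
are finitely many $K$.

Rationally $K$ is a wedge of $r$ copies of $S^3\vee S^4$. By Sullivan's theorem, its
self-equivalences realise a finite index subgroup of $GL_r(\Z)\times GL_r(\Z)$ on
$H_3$ and $H_4$ modulo torsion. Whitehead products identify $\pi_6(K)\otimes\Q$ with
$H_3\otimes H_4\otimes\Q$, and the attaching map of $e^7$ with the Poincar\'e duality
pairing. Unimodular pairings form a single orbit of $GL_r(\Z)\times GL_r(\Z)$, and
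$\pi_6(K)$ is finitely generated. So there are finitely many homotopy types.

Fix a manifold $M_0$ in one of them. Its rational self-equivalences realise all of
$GL_r(\Q)$ on $H^4$. So its self-equivalences realise a subgroup of some finite index
$i$ in $GL_r(\Z)$. The vectors of divisibility $d$ form one orbit of $GL_r(\Z)$, and
therefore at most $i$ orbits of this subgroup. It remains to bound the number of
elements of the smooth structure set of $M_0$ with a given rational $p_1$. By the
surgery exact sequence \cite{Br}, the structure set maps to $[M_0,G/O]$ with fibres of
size at most $28$. The change in $p_1$ is a homomorphism
$[M_0,G/O]\to H^4(M_0;\Q)$ with finite kernel. This gives the bound.
\end{proof}

\section{The invariant}\label{sec_inv}

Let $M$ be a closed $7$-manifold with a $\G$-structure $\varphi$, oriented by
$\varphi$. Let $\ell$ be an odd prime such that $p_1(M)=0$ in $H^4(M;\F_\ell)$. Since
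$\Omega_7^{SO}=0$, there is a compact oriented $W$ with $\partial W=M$. We define two
characteristic numbers of $W$.

The weights of $\G$ on $\R^7\oplus\R$ are $0,0,\pm x_1,\pm x_2,\pm x_3$ with
$\sum x_i=0$. So the invariant polynomial $4p_2-p_1^2$ vanishes on $\mathfrak g_2$.
The ring $H^*(B\G;\Z[\frac12])$ is polynomial on generators of degrees $4$ and $12$
\cite{B1}. Hence $4p_2-p_1^2$ has a unique lift to $H^8(BSO(8),B\G;\Z[\frac12])$.
Evaluating the lift on $(W,M)$ gives a number $q(W,\varphi)\in\Z[\frac12]$. By
uniqueness of the lift over $\R$,
\begin{equation}\label{eq_q}
q(W,\varphi)=\int_W(4p_2-p_1^2)(\nabla)
\end{equation}
for any linear connection on $TW$ that restricts to a $\G$-connection on
$TM\oplus\R$.

Next, lift $p_1(W)$ to $\tilde p\in H^4(W,M;\F_\ell)$, and put
$p_1^2(W)=\langle\tilde p\cup p_1(W),[W,M]\rangle\in\F_\ell$. Changing $\tilde p$ by
$\delta x$ changes this number by $\pm\langle x\cup p_1(M),[M]\rangle=0$.

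\begin{definition}
With the notation above,
\[
\xi_\ell(\varphi):=\tfrac18\big(7q(W,\varphi)+3p_1^2(W)-180\,\sigma(W)\big)\in\F_\ell .
\]
\end{definition}

\begin{proposition}\label{prop_inv}
The element $\xi_\ell(\varphi)$ does not depend on $W$, and takes the same value on
equivalent $\G$-structures.
\end{proposition}

\begin{proof}
Glue two coboundaries to a closed manifold $W\cup_M(-W')$. The number $q$ is additive
by \eqref{eq_q}, and $\sigma$ is additive by Novikov's theorem. The class $p_1$ of the
closed manifold vanishes on $M$ modulo $\ell$. It is therefore a sum of classes from
$H^4(W,M;\F_\ell)$ and $H^4(W',M;\F_\ell)$, so $p_1^2$ is additive too. On a closed
manifold the signature theorem reads $180\sigma=7(4p_2-p_1^2)+3p_1^2$. This proves the
first claim. The definition is natural under diffeomorphisms, and $q$ depends only on
the homotopy class of $\varphi$. This proves the second.
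\end{proof}

\section{The construction}\label{sec_constr}

\subsection{Two splittings of $\R^6$}
Put $n=ab$, $m=n+1$ and $\varepsilon=\frac15$, and let
\[
A=\begin{pmatrix}a^2/5&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&5b^2\\1&0&2n-n^2-\varepsilon\\0&1&1-2n\end{pmatrix}.
\]
Then $AB$ is a companion matrix with trace $1-2n$ and determinant $n^2$. The
characteristic polynomial of $1-AB$ is
\begin{equation}\label{eq_char}
s^3-2ms^2+(m^2+\varepsilon)s-\varepsilon=s(s-m)^2+\varepsilon(s-1).
\end{equation}

For the moment we work over any field $k$ of characteristic other than $2$ or $5$,
with $a,b\in k$ not both zero. In $U=k^3\oplus k^3$, with coordinates $(x,y)$, let
\[
T_+=k^3\oplus0,\quad E_+=\{(Av,v)\},\qquad T_-=0\oplus k^3,\quad E_-=\{(v,Bv)\}.
\]
Let $\iota_\pm$ be the involution equal to $-1$ on $T_\pm$ and to $+1$ on $E_\pm$. Let
$I^j_\pm\subset\Lambda^jU^*$ be its space of invariant forms. For $j=1,2,3$ this has
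dimension $3,6,10$. The annihilator of $I^3_\pm$ is
\[
L_\pm=\Lambda^3T_\pm\oplus(T_\pm\wedge\Lambda^2E_\pm)\subset\Lambda^3U,
\]
and $L_\pm\wedge L_\pm=0$.

If $a\ne0$, we obtain \emph{adapted coordinates} by replacing $x$ with $A^{-1}x$. In
these coordinates $E_+=\{(v,v)\}$ and $E_-=\{(v,Cv)\}$, where $C=BA$ is conjugate to
$AB$. We put $S=1-C$ and $u=x-y$. Then $I^3_+$ consists of the forms
$\theta_{0,\kappa,Y}$ of \eqref{eq_theta}. Let $\bar e\in\Lambda^3E_-$ be the
trivector with $dx_{123}(\bar e)=1$ in adapted coordinates.

\begin{lemma}\label{lem_solve}
Suppose $a\neq0$. The form $\theta=\theta_{\mu,\kappa,Y}$ vanishes on
$T_-\wedge\Lambda^2E_-$ if and only if, for some $c\in k$,
\[
\mu=nc,\qquad Y=\tfrac c2S+\kappa Y_0,\qquad\text{where }
Y_0=\varepsilon^{-1}(mS-S^2)-1 .
\]
In that case $\theta|_{T_-}=c\,dy_{123}$ and
$\theta(\bar e)=\frac12c\varepsilon-\kappa n$.
\end{lemma}

\begin{proof}
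On $T_-$ we have $(u,y)=(-v,v)$, and on $E_-$ we have $(u,y)=(Sv,Cv)$. So
$\theta|_{T_-}=c\,dy_{123}$ with $c=\kappa+\tr Y-\mu$. Evaluate $\theta$ on the vector
of $T_-$ given by $v_1$ and the vectors of $E_-$ given by $v_2,v_3$. Using $C=1-S$,
the result is
\[
c[v_1,Sv_2,Sv_3]+\kappa[v_1,v_2,v_3]
-[v_1,(Y+\kappa)v_2,Sv_3]-[v_1,Sv_2,(Y+\kappa)v_3].
\]
By \eqref{eq_char}, $\det S=\varepsilon$, $\tr S=2m$ and
$\tr S^2=2m^2-2\varepsilon$. Put $Z=(Y+\kappa)S^{-1}$, and recall that
\[
Zv\times w+v\times Zw=(\tr Z-Z^T)(v\times w),\qquad
S^{-1}v\times S^{-1}w=\varepsilon^{-1}S^T(v\times w).
\]
The expression therefore vanishes identically if and only if
$\tr Z-Z=c+\kappa S/\varepsilon$. Taking traces, we see that the unique solution is
$Z=c/2+\kappa(m-S)/\varepsilon$. This is the stated formula for $Y$. It gives
$\tr Y=cm-\kappa$, so the relation $c=\kappa+\tr Y-\mu$ becomes $\mu=nc$.

Finally, $\theta(\bar e)=\mu\varepsilon+\kappa n^2+\varepsilon\tr(S^{-1}YC)$. The
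coefficient of $c$ is $n\varepsilon+\frac\varepsilon2(1-2n)=\frac\varepsilon2$. Since
$\varepsilon\tr S^{-1}=m^2+\varepsilon$, the coefficient of $\kappa$ is
\[
n^2+m(1-2n)-(2m-2m^2+2\varepsilon)-(m^2-2\varepsilon)=-n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_ranks}
For $j=1,2,3$ the space $I^j_+\cap I^j_-$ has dimension $0,0,1$.
\end{lemma}

\begin{proof}
We may assume that $A$ is invertible. Otherwise $B$ is, and we exchange the two sides;
the proofs here and in Lemma \ref{lem_solve} use only that $C$ is conjugate to $AB$.

The case $j=1$ holds because $I^1_+=\langle dy_i\rangle$ and
$I^1_-=\langle dx_i\rangle$. The case $j=3$ is Lemma \ref{lem_solve} with $c=0$.

Let $\Omega\in I^2_+\cap I^2_-$, with restrictions $\alpha$ to $T_+$ and $\beta$ to
$T_-$. The conditions $\Omega(T_\pm,E_\pm)=0$ say that
\[
-\Omega((v,0),(0,w))=\alpha(v,w)=\beta(Cv,w).
\]
As $\alpha$ is skew, $C$ is self-adjoint for $\beta$. Thus $\beta(C^iv,C^jv)$ is both
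symmetric and skew in $i,j$, and so vanishes. Since $C$ has a cyclic vector, $\beta=0$,
and then $\Omega=0$.
\end{proof}

From now on $a,b$ are positive integers with $\gcd(a,5b)=1$. Define
$e_\pm\in\Lambda^3E_\pm$ by $dy_{123}(e_+)=1$ and $dx_{123}(e_-)=-1$ in the original
coordinates. Thus $e_-=-\bar e/\det A=-5\bar e/a^2$. Put
\[
\rho:=\theta_{0,a,aY_0}\in I^3_+\cap I^3_- .
\]

\begin{lemma}\label{lem_rho}
The form $\rho$ is definite, $\rho(e_+)=a$ and $\rho(e_-)=5b$. In the original
coordinates, a fixed power of $5$ clears the denominators of its coefficients.
\end{lemma}

\begin{proof}
The values follow from Lemma \ref{lem_solve}. By \eqref{eq_char} and the
Cayley--Hamilton theorem, $Y_0(S-m)=n$ and $\det(S-m)=-\varepsilon n$. So
$\det Y_0=-5n^2<0$, and $\rho$ is definite by (F2).

The same theorem gives $Y_0=5(nC+n^2-n-\adj C)$. In terms of $y$ and the original
coordinate $x-Ay$, the form $\rho$ is $\theta_{0,a,Y'}$ with
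\[
Y'=\frac{aAY_0}{\det A}=25b\big(ABA+(n-1)A\big)-5a\adj B .
\]
This proves the last claim.
\end{proof}

\subsection{The gluing}\label{sec_glue}
We use the original coordinates on $N=\R^6/\Z^6$. The homomorphism
$h\colon\Z^3\to\R^3/\Z^3$, $v\mapsto-Av$, has image of order $5$. The group $GL_3(\Z)$
is transitive on such subgroups. So we can identify the cross section of $V$ linearly
with $\R^3/\Z^3$ in such a way that $G$ is the image of $h$. Put
\[
X_+=(V\times\R^3)/\Z^3,\qquad v\cdot(p,y)=(h(v)p,\,y+v).
\]
The map $(x,y)\mapsto(x-Ay,y)$ identifies $N$ with the cross section of $X_+$. The map
$v\mapsto-Bv$ also has image of order $5$, and we define $X_-$ in the same way with
$(y,x,B)$ in place of $(x,y,A)$. We use the same names for these manifolds with their
ends truncated.

\begin{definition}
$M_{a,b}:=X_+\cup_NX_-$.
\end{definition}

\begin{proposition}\label{prop_glue}
The manifold $M_{a,b}$ carries a path of closed $\G$-structures $\varphi_L$, $L\gg0$,
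with the geometric properties in Theorem \ref{thm_extra}.
\end{proposition}

\begin{proof}
Since $\rho\in I^3_+$ and $\det Y_0\ne0$, we have
$\rho=a\,dy_{123}+\sum dy_i\wedge\eta_i$, where the $\eta_i$ are a basis of the
constant $2$-forms on the cross section of $V$. The limit of the hyper-K\"ahler triple
also restricts to such a basis. Let $\omega_i$ be the constant combination of the
triple whose limit restricts to $\eta_i$. By (F3),
\[
\varphi_+=a\,dy_{123}+\sum dy_i\wedge\omega_i
\]
is a $\G$-structure on $X_+$. It is torsion free, and converges exponentially to
$\rho+dt\wedge\omega_+$ for a constant $2$-form $\omega_+$ on $N$. Composing the
identification of the cross section of $V$ with $-1$ replaces $\omega_+$ by
$-\omega_+$. So by (F1) we can make $\omega_+$ tame whichever of $\pm J$ we like.

The same applies to $X_-$, because $\rho\in I^3_-$ is definite. (The $2$-forms
$\eta_i$ are again independent, since otherwise some contraction of $\rho$ would have
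rank $2$.) Join the ends by a neck $[0,3L]\times N$, with $t$ increasing from $X_+$
towards $X_-$. In this coordinate the two limits are $\rho+dt\wedge\omega_\pm$, and we
arrange that both $\omega_\pm$ tame $J$.

The difference between $\varphi_\pm$ and its limit has an exponentially decaying
primitive, found by integrating from infinity. Cut these primitives off on $[L-1,L]$
and $[2L,2L+1]$. On $[L,2L]$ use
\[
\rho+dt\wedge\big((1-\chi(t/L))\,\omega_++\chi(t/L)\,\omega_-\big),
\]
where $\chi$ increases from $0$ near $1$ to $1$ near $2$. This form is closed. It is a
$\G$-form by (F1) and convexity.

For large $L$ we obtain a closed $\G$-structure $\varphi_L$ whose geometry is bounded
uniformly in $L$. Its covariant derivatives are exponentially small in the cut-off
regions, are $O(L^{-1})$ on $[L,2L]\times N$, and vanish elsewhere. The volume is
$O(L)$, so the estimates follow.
\end{proof}

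We write $\varphi_{a,b}$ for any $\varphi_L$. The interpolation cannot be avoided. A
flat metric preserved by both $\iota_\pm$ would make $BA$ a composite of two
orthogonal projections, whereas $\tr BA<0$.

Note that $\varphi_{a,b}$ orients $X_\pm$ as the product of $V$ with $e_\pm$. Moreover
$SL_3(\Z)$ is transitive on surjections $\Z^3\to G$. Hence both $X_\pm$, for all $a$
and $b$, are copies of \emph{one fixed oriented manifold} $X=(V\times\R^3)/\Z^3$. The
identifications are integral linear changes of the coordinates on $\R^3$ and on the
cross section of $V$. They carry $e_\pm$ to a fixed class $e$, and $5e$ is represented
by a linear torus in $\partial X$, the image of $\{p\}\times\R^3$.

\section{Topology of $M_{a,b}$}

This section proves Proposition \ref{prop_top}. Write $M=M_{a,b}$.

\subsection{Homology}
Since $\pi_1(X_\pm)=\Z^6/(\Z^6\cap T_\pm)$, van Kampen's theorem gives $\pi_1(M)=1$.

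The manifold $X$ is a free quotient of $V\times T^3$ by $G$. Take coefficients in a
field of characteristic other than $2$ or $5$. By Proposition \ref{prop_V}(2),
$H^j(X_\pm)\to H^j(N)$ is then injective with image $I^j_\pm$. The Mayer--Vietoris
sequence becomes
\[
0\to\Lambda^{j-1}U^*/(I_+^{j-1}+I_-^{j-1})\to H^j(M)\to I^j_+\cap I^j_-\to0 .
\]
Lemma \ref{lem_ranks} gives $b_2=0$ and $b_3=(15-12)+1=4$.

Now let $f_j\colon H_j(N)\to H_j(X_+)\oplus H_j(X_-)$ be the integral Mayer--Vietoris
map. The quotient of $H_j(M)$ by $\coker f_j$ is the free group $\ker f_{j-1}$. By
duality, it suffices to bound the torsion of $\coker f_2$ and $\coker f_3$. These maps
have ranks $r=12$ and $r=19$. The torsion of $H_*(X)$ is fixed, so we must bound the
greatest common divisor of their $r\times r$ minors.

The invariant monomials in the differentials of $x-Ay$ and $y$ form a basis of
$H^j(X_+;\Q)$, and similarly for $X_-$. They span a fixed lattice in $H^j(X;\Q)$.
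Using them in place of an integral basis therefore changes the greatest common divisor
by a bounded factor. In these bases, the entries of $f_j$ are polynomials in $a,b$
over $\Z[\frac15]$.

Let $p$ be a prime. If $p\ne2,5$, then Lemma \ref{lem_ranks} over $\F_p$ shows that
some minor is a unit at $p$. If $p=2$ or $5$, then Lemma \ref{lem_ranks} over $\Q_p$
shows that the minors have no common zero on the compact set
$\Z_p^2\setminus p\Z_p^2$. Their least $p$-adic valuation is thus bounded on that set.
So the torsion of $H_*(M)$ is bounded.

\subsection{The Pontryagin class}
The constant framing along $\partial X$ defines a relative class
$\hat p(X)\in H^4(X,\partial X)$ lifting $p_1$. By Proposition \ref{prop_V}(3), its
pullback to $V\times T^3$ is dual to $-24[T^3]$. So, after inverting $5$,
\begin{equation}\label{eq_p}
\mathrm{PD}\,\hat p(X)=-24e,\qquad \mathrm{PD}\,p_1(M)=-24(e_++e_-).
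\end{equation}

The group $\coker f_3$ is a direct summand of $H_3(M)$ of rank one. The form $\rho$
extends to rational classes on $X_\pm$, and so defines a homomorphism from
$\coker f_3$ onto a subgroup $\gamma\Z\subset\Q$, with $\gamma>0$. By Lemma
\ref{lem_rho}, $\gamma$ has bounded denominator. Also $\gamma\Z$ contains
$\rho(5e_+)=5a$ and $\rho(5e_-)=25b$, and hence contains $5$. Thus $\gamma$ lies in a
fixed finite set. By \eqref{eq_p}, the divisibility of $p_1(M)$ is
$24(a+5b)/\gamma$.

Suppose that $\ell=a+5b$ is prime; then $\ell\geq 7$ and $\ell\nmid ab$. Over
$\F_\ell$ the form $\rho$ spans $I^3_+\cap I^3_-$ and vanishes on $e_++e_-$. Therefore
\begin{equation}\label{eq_null}
e_++e_-\in L_++L_-\quad\text{over }\F_\ell .
\end{equation}
As $L_\pm$ is the kernel of $H_3(N)\to H_3(X_\pm)$, the class $p_1(M)$ vanishes modulo
$\ell$. This completes the proof of Proposition \ref{prop_top}. \qed

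\section{A coboundary}

This section proves Proposition \ref{prop_xi}. We assume that $\ell=a+5b$ is prime.

\subsection{The three pieces}
Fix a primitive circle in the cross section of $V$. Glue $R=D^2\times T^5$ to
$\partial X$ by a linear map, so that this circle bounds. Choose a connected oriented
$W_0$ with $\partial W_0=X\cup R$, and regard it as a manifold with faces $X$ and $R$.
None of these choices involves $a$ or $b$.

Let $(W_\pm,X_\pm,R_\pm)$ be two copies of $(W_0,X,R)$. The circles that bound in
$R_+$ and $R_-$ are primitive vectors of $\Z^3\oplus0$ and $0\oplus\Z^3$. They extend
to a basis of $\Z^6$, which gives a splitting $N=S^1\times S^1\times T^4$. Put
$W_c=D^2\times D^2\times T^4$. The identity of $N$ extends to diffeomorphisms from
$R_\pm$ to the two faces of $W_c$. They have the form
\begin{equation}\label{eq_face}
(z,s)\mapsto(\lambda(s)z,\psi(s)),
\end{equation}
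where $\lambda\colon T^5\to S^1$ is a character and $\psi$ is a linear isomorphism.
Gluing along these maps and smoothing corners gives
\[
W=W_+\cup_{R_+}W_c\cup_{R_-}W_-,\qquad\partial W=M_{a,b}.
\]
The Betti numbers of $W$ are bounded, by Mayer--Vietoris. Hence so is
$\sigma_{a,b}:=\sigma(W)$.

\subsection{Characteristic numbers}

\begin{lemma}\label{lem_q}
The number $q(W,\varphi_{a,b})$ is independent of $a$ and $b$.
\end{lemma}

\begin{proof}
Fix a connection $\nabla_0$ on $TW_0$ that is a product near the faces. Choose it so
that on $X$ it is locally pulled back from $V$, on $R$ it is pulled back from $D^2$,
and near the corner the constant framing is parallel. Use $\nabla_0$ on $W_\pm$. On
$W_c$ use a connection pulled back from $D^2\times D^2$, with the same behaviour near
the corner.

On $X_\pm$ the form $\varphi_{a,b}$ is invariant under translations of $\R^3$, and in
the middle of the neck it is invariant under $N$. So it has a $\G$-connection that is
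locally pulled back from $V$ or from an interval.

Insert collars $R_\pm\times I$ and $M\times I$, and interpolate linearly between the
connections on their two sides. By \eqref{eq_face}, the connection on $R_\pm\times I$
is pulled back from $D^2\times S^1\times I$. On $M\times I$ it is locally pulled back
from $V\times I$ or from a surface. The smoothing of corners also involves only the
two directions normal to $N$. Thus, outside $W_\pm$, the connection is locally pulled
back from manifolds of dimension less than $8$, and its characteristic $8$-forms
vanish. By \eqref{eq_q}, $q=2\int_{W_0}(4p_2-p_1^2)(\nabla_0)$.
\end{proof}

By \eqref{eq_null} we can choose $w\in H_3(N;\F_\ell)$ with
\[
w-e_+\in L_+,\qquad w+e_-\in L_- .
\]

\begin{lemma}\label{lem_p2}
We have $p_1^2(W)=k'_\ell\pm24^2\,w\cdot(e_++e_-)$, where $k'_\ell$ depends only on
$\ell$, and the dot is the intersection product of $N$.
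\end{lemma}

\begin{proof}
The constant framing along $N$ lifts $p_1(W)$ to $\hat p\in H^4(W,N;\Z)$. The
restriction of $\hat p$ to $H^4(R_\pm,N;\Z)$ is zero. Indeed this group is torsion
free, and the class is represented by the Pontryagin form of a connection pulled back
from $D^2$. So the corresponding class of $W_0$ has a lift $P\in H^4(W_0,R)$, which we
fix once and for all. For the same reason $\hat p$ lifts to
\[
H^4(W,R_+\cup R_-)=H^4(W_+,R_+)\oplus H^4(W_-,R_-)\oplus H^4(W_c,\partial W_c).
\]
We may change this lift by the image of $H^3(R_+,N)\oplus H^3(R_-,N)$. In this way we
arrange that its first two components both equal $P$. The third is dual to a multiple
$Q_c$ of the torus $\{0\}\times T^4\subset W_c$, which has zero self-intersection.

Now use $\F_\ell$ coefficients. By \eqref{eq_p}, $P$ is dual to a class in
$H_4(W_0,X)$ with boundary $-24e$. Represent this class by two transverse relative
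cycles $Q$ and $Q'$ disjoint from $R$. Choose them so that their boundaries are
multiples of the linear torus representing $5e$, placed at two different levels of a
collar of $\partial X$ in $X$, with $\partial Q'$ nearer to $\partial X$. The
intersection number $Q\cdot Q'$ depends only on $\ell$.

Let $Q_\pm,Q'_\pm\subset W_\pm$ be the copies of these cycles. Write
$\partial(Q_++Q_-)=-24Z$ and $\partial(Q'_++Q'_-)=-24Z'$. The cycle $Z$ consists of
$e_+$ and $e_-$ at the two ends of a cylinder $N\times I\subset M$. The cycle $Z'$
consists of $e_+$ and $e_-$ at interior levels of this cylinder. By the choice of $w$,
we have $Z=\partial\Gamma$ for a chain $\Gamma\subset M$ that equals $\pm w\times I$
on the interior of the cylinder: the remaining classes $e_+-w$ and $e_-+w$ bound in
the parts of $X_+$ and $X_-$ beyond its ends.

Thus $Q_++Q_-+Q_c+24\Gamma$ is an absolute cycle, dual to a lift $\tilde p$ of
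$p_1(W)$. Push it into the interior of $W$ and intersect it with the relative cycle
$Q'_++Q'_-+Q_c$. This gives
\[
p_1^2(W)=2\,Q\cdot Q'\pm24^2\,\Gamma\cdot Z',\qquad
\Gamma\cdot Z'=\pm\,w\cdot(e_++e_-).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_link}
In $\F_\ell$ we have $w\cdot(e_++e_-)=\pm1/(2a^2)$.
\end{lemma}

\begin{proof}
Use adapted coordinates over $\F_\ell$. Let $\mathrm{vol}\in\Lambda^6U$ be the element
such that $e_+\wedge z=du_{123}(z)\,\mathrm{vol}$ for all $z\in\Lambda^3U$. It is
$\pm\det A$ times the fundamental class of $N$. Define a $3$-form $\theta$ by
$w\wedge z=\theta(z)\,\mathrm{vol}$.

Since $w-e_+\in L_+$ and $L_+\wedge L_+=0$, the form $\theta-du_{123}$ lies in
$I^3_+$. So $\theta=\theta_{1,\kappa,Y}$ for some $\kappa$ and $Y$. Since
$w+e_-\in L_-$ and $e_-\wedge E_-=0$, the form $\theta$ vanishes on
$T_-\wedge\Lambda^2E_-$. Lemma \ref{lem_solve} now gives $c=1/n$, and
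\[
\theta(e_+)=\kappa,\qquad\theta(\bar e)=\frac{\varepsilon}{2n}-\kappa n .
\]
In $\F_\ell$ we have $a=-5b$, so $e_-=-5\bar e/a^2=\bar e/n$. Therefore
$\theta(e_++e_-)=\varepsilon/(2n^2)$, and
\[
w\cdot(e_++e_-)=\pm\frac{a^2}{5}\cdot\frac1{10a^2b^2}
=\pm\frac1{50b^2}=\pm\frac1{2a^2}.\qedhere
\]
\end{proof}

Proposition \ref{prop_xi} follows from Lemmas \ref{lem_q}, \ref{lem_p2} and
\ref{lem_link}, because $\frac38\cdot24^2\cdot\frac12=108$. \qed

\section{Examples}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix a prime $\ell\ge7$. For $1\le b\le\lfloor\ell/5\rfloor$ put $a=\ell-5b$. Then $a$
is positive and $\gcd(a,5b)=1$.

By Proposition \ref{prop_top}, the homology groups of $M_{a,b}$ belong to a fixed
finite list, and the divisibility of $p_1$ takes a bounded number of values. By Lemma
\ref{lem_finite}, these $\lfloor\ell/5\rfloor$ manifolds have at most $C_1$
diffeomorphism types, with $C_1$ independent of $\ell$. Let $M_\ell$ be a type that
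occurs most often.

The elements $a^{-2}=(5b)^{-2}\in\F_\ell$ are distinct, because $0<b<\ell/2$. Also
$108\ne0$ in $\F_\ell$. By Proposition \ref{prop_xi}, the value
$\xi_\ell(\varphi_{a,b})$ determines $b$ once the sign and the bounded integer
$\sigma_{a,b}$ are known. So each value is taken at most $C_2$ times, with $C_2$
independent of $\ell$.

Pull the structures back to $M_\ell$. We obtain at least
$\lfloor\ell/5\rfloor/(C_1C_2)$ closed $\G$-structures with distinct values of
$\xi_\ell$. They are pairwise inequivalent by Proposition \ref{prop_inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_extra}]
There are finitely many homotopy types by Proposition \ref{prop_top} and Lemma
\ref{lem_finite}. The divisibility of $p_1(M_\ell)$ tends to infinity with $\ell$, and
it is a homeomorphism invariant by Novikov's theorem on rational Pontryagin classes.
The paths $\varphi_L$ are those of Proposition \ref{prop_glue}.
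\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} A. Borel, \emph{Sur l'homologie et la cohomologie des groupes de Lie
compacts connexes}, Amer. J. Math. 76 (1954).
\bibitem{B2} A. Borel, \emph{Density and maximality of arithmetic subgroups},
J. Reine Angew. Math. 224 (1966).
\bibitem{Br} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.
\bibitem{CHNP} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini,
\emph{$\G$-manifolds and associative submanifolds via semi-Fano 3-folds},
Duke Math. J. 164 (2015).
\bibitem{CGN} D. Crowley, S. Goette and J. Nordstr\"om, \emph{An analytic invariant of
$\G$ manifolds}, Invent. Math. 239 (2025).
\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $\G$-structures},
Geom. Topol. 19 (2015).
\bibitem{D} S. Donaldson, \emph{Remarks on $\G$-manifolds with boundary},
arXiv:1802.09694.
\bibitem{HHN} M. Haskins, H.-J. Hein and J. Nordstr\"om, \emph{Asymptotically
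cylindrical Calabi--Yau manifolds}, J. Differential Geom. 101 (2015).
\bibitem{H} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{K} A. Kovalev, \emph{Twisted connected sums and special Riemannian holonomy},
J. Reine Angew. Math. 565 (2003).
\bibitem{KT} M. Kreck and G. Triantafillou, \emph{On the classification of manifolds
up to finite ambiguity}, Canad. J. Math. 43 (1991).
\bibitem{MM} L. Mart\'in-Merch\'an, \emph{Closed $\G$ structures on compact manifolds
satisfying the known topological obstructions to holonomy $\G$ metrics},
arXiv:2508.12658.
\bibitem{MP} R. Miranda and U. Persson, \emph{On extremal rational elliptic surfaces},
Math. Z. 193 (1986).
\bibitem{Sh} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ.
St. Pauli 39 (1990).
\bibitem{S} D. Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES 47 (1977).
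\bibitem{W} D. Wallis, \emph{Disconnecting the moduli space of $\G$-metrics via
$\mathsf U(4)$-coboundary defects}, arXiv preprint, 2018.
\end{thebibliography}

\end{document}
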